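\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setenumerate{label=$(\roman*)$}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\dia{\Diamond}
\newcommand\eps{\varepsilon}
\newcommand\mot{\mathsf{m}}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\cost{cost}

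\title{Partitioning large random permutations into monotone subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every permutation of $n$ letters splits into at most $\sqrt{2n}$ monotone subsequences, and the Robinson--Schensted correspondence lowers this to $(\frac4\pi+o(1))\sqrt n$ for a uniform random permutation. We prove that the least possible number of subsequences is asymptotic to $\zeta\sqrt n$, for a constant $\zeta$ given by a variational problem, and that $\zeta$ is strictly smaller than $\frac4\pi$. The corresponding statements hold when increasing and decreasing subsequences have different prices.
\end{abstract}

\section{Introduction}

A permutation $\sigma$ of $\{1,\dots,n\}$ can be read as the word $\sigma(1)\cdots\sigma(n)$. A subsequence of this word is \textbf{monotone} if it is increasing or decreasing. The Erd\H{o}s--Szekeres theorem provides a monotone subsequence of length at least $\sqrt n$, and \emph{Ulam's problem} asks what happens for a uniform random permutation $\sigma_n$. Hammersley~\cite{hammersley} showed that the longest increasing subsequence of $\sigma_n$ has length asymptotic to a constant times $\sqrt n$. This constant was found to be $2$ through the work of Logan--Shepp~\cite{logan-shepp} and Vershik--Kerov~\cite{vershik-kerov}. The book of Romik~\cite{romik} gives a full account.

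Instead of extracting one monotone subsequence, one may try to use up all the letters. The \textbf{cochromatic number} $z(\sigma)$ is the least number of monotone subsequences into which $\sigma$ can be partitioned. Its largest value is asymptotic to $\sqrt{2n}$, by Hanani~\cite{hanani} (see also Brandst\"adt--Kratsch~\cite{brandstadt-kratsch}). Allowing both directions makes this number hard to handle: its computation is NP-hard (Wagner~\cite{wagner}, see also~\cite{distefano}), and the minimal obstructions to $z(\sigma)\le k$, although finite in number (K\'ezdy--Snevily--Wang~\cite{ksw}), can have length much larger than $k^2$ (W\"arn~\cite{warn}).

This paper is about Ulam's problem for $z$, that is, the asymptotics of $z(\sigma_n)$. More generally, for $w\in(0,1)$ we consider:
\[
z_w(\sigma):=\min\bigl\{wk+(1-w)l:\sigma\text{ is a union of $k$ increasing and $l$ decreasing subsequences}\bigr\},
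\]
so that $z=2z_{1/2}$.

\bigskip
Let $\lambda$ be the \textbf{Robinson--Schensted shape} of $\sigma$. It follows from a theorem of Greene~\cite{greene} that $\sigma$ is a union of $k$ increasing and $\lambda_{k+1}$ decreasing subsequences, for any $k$. For $\sigma_n$, the rescaled boundary of $\lambda$ converges to the curve $k+l=\Omega(k-l)$ of~\cite{logan-shepp,vershik-kerov}, where $\Omega(x)=\frac2\pi\bigl(x\arcsin\frac x2+\sqrt{4-x^2}\bigr)$ for $|x|\le2$. Optimising over $k$ thus gives, with high probability:
\begin{equation}\label{eq:RS}
\frac{z_w(\sigma_n)}{\sqrt n}\le\frac12\min_{|x|\le2}\bigl(\Omega(x)+(2w-1)x\bigr)+o(1)=\frac2\pi\sin(\pi w)+o(1).
\end{equation}
(When $1/w$ is an integer, this minimum is computed in Rostam~\cite[\S6]{rostam}.) In particular $z(\sigma_n)\le(\frac4\pi+o(1))\sqrt n$. If only one direction is allowed then the shape gives the exact answer. Two questions arise: does $z(\sigma_n)/\sqrt n$ converge, and does the shape still give the right constant? We know of no earlier answer to either, and of no upper bound better than~\eqref{eq:RS}.

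\bigskip
View $\sigma_n$ as a set of $n$ random points in the unit square. One long monotone subsequence then follows a curve, which solves a variational problem (Deuschel--Zeitouni~\cite{deuschel-zeitouni}). Sj\"ostrand~\cite{sjostrand} treated of the order of $\sqrt n$ subsequences \emph{in the same direction}, by regarding them as the level curves of a \textbf{height function}. We use one height function for each direction. The two families of curves are transversal and compete for the same points, so that Greene's theorem no longer computes the number of points they cover.

Our first result (Theorem~\ref{th:variational} and Corollary~\ref{cor:lln}) says that the limit exists. Let $M_{k,l}(\sigma)$ be the largest size of a union of $\lfloor k\rfloor$ increasing and $\lfloor l\rfloor$ decreasing subsequences of $\sigma$.

\begin{theoremintro}\label{th:A}
There is a continuous function $\Gamma:\R_{\ge0}^2\to[0,1]$ such that, for all $a,b\ge0$ and $w\in(0,1)$, the following convergences hold in probability and in $L^1$:
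\[
\frac{M_{a\sqrt n,b\sqrt n}(\sigma_n)}{n}\longrightarrow\Gamma(a,b),\qquad
\frac{z_w(\sigma_n)}{\sqrt n}\longrightarrow\zeta_w:=\min\bigl\{wa+(1-w)b:\Gamma(a,b)=1\bigr\}.
\]
The function $\Gamma$ is given by the variational formula~\eqref{eq:variational}.
\end{theoremintro}

The second result (Theorem~\ref{th:strict}) says that the bound~\eqref{eq:RS} is never sharp.

\begin{theoremintro}\label{th:B}
For every $w\in(0,1)$ we have $\zeta_w<\frac2\pi\sin(\pi w)$.
\end{theoremintro}

Together with a lower bound (Proposition~\ref{prop:lower}), this gives the following.

\begin{corollaryintro}\label{cor:C}
The ratio $z(\sigma_n)/\sqrt n$ converges in probability and in $L^1$ to a constant $\zeta$, and:
\[
0.745\ldots=\bigl(2-\sqrt2\bigr)\frac4\pi\le\zeta<\frac4\pi=1.273\ldots
\]
\end{corollaryintro}

We do not determine the value of $\zeta$. The reason behind Theorem~\ref{th:B} is that, in the covers given by Greene's theorem, each increasing subsequence shares a letter with each decreasing one. Near a copy of the pattern $2413$, two subsequences can cross without sharing a letter, and we show that this happens often enough to change the constant.

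The paper is arranged as follows. Section~\ref{sec:background} collects the facts that we need on monotone sets and Poisson samples. In Section~\ref{sec:heights} we prove Theorem~\ref{th:A}, for samples of any bounded open set. The next two sections concern the diamond $|x|+|y|<1$. In Section~\ref{sec:diamond} we check that its shape is a triangle, which is the worst case for Greene's covers. In Section~\ref{sec:crossings} we prove that optimal families in the diamond miss a positive proportion of their crossings, so that better covers exist. In Section~\ref{sec:square} we carry this gain over to the square.

\section{Background}\label{sec:background}

We treat finite point sets in~\S\ref{subsec:monotone} and random ones in~\S\ref{subsec:poisson}. The notation $|\cdot|$ stands for the cardinality of a finite set and for the area of a region. Rectangles and squares are parallel to the axes, unless we call them tilted.

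\subsection{Monotone sets}\label{subsec:monotone}

We denote by $x,y$ the coordinates of $\R^2$ and we set $x^\pm:=x\pm y$. For $p\ne q$ with $x(p)\le x(q)$, we write $p\nearrow q$ if $y(p)\le y(q)$ and $p\searrow q$ if $y(p)\ge y(q)$. A set is \emph{increasing} (resp. \emph{decreasing}) if it is totally ordered by $\nearrow$ (resp. $\searrow$).

Let $X$ be a finite set with distinct abscissae and distinct ordinates. It defines a permutation, called its \emph{pattern}, whence the numbers $M_{k,l}(X)$ and $z_w(X)$ and a shape $\lambda$. A \emph{$k$-family} in $X$ is a list of $k$ disjoint, possibly empty, increasing subsets. Its \emph{size} is the cardinality of their union. We set $\Lambda_k:=M_{k,0}$ and $\Lambda'_l:=M_{0,l}$, and a $k$-family of size $\Lambda_k$ is \emph{optimal}.

\begin{theorem}[Greene~\cite{greene}, see also~{\cite[Chapter 3]{fulton}}]\label{th:greene}
The number $\Lambda_k$ (resp. $\Lambda'_l$) is the number of boxes in the first $k$ rows (resp. $l$ columns) of $\lambda$. For a word with repeated letters, the statement on rows holds with weakly increasing subsequences.
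\end{theorem}

The next lemma is a classical consequence.

\begin{lemma}\label{lem:hook}
Let $k,l\in\mathbb Z_{\ge0}$ and $w\in(0,1)$.
\begin{enumerate}
\item We have $M_{k,l}\ge\Lambda_k+\Lambda'_l-kl$.
\item If $l=\lambda_{k+1}$ then $\Lambda_k+\Lambda'_l-kl=|X|$.
\item We have $z_w(X)\le\sqrt{2w(1-w)|X|}$.
\item We have $z_w(X)=\min_{k,l}\Bigl[wk+(1-w)l+\sqrt{2w(1-w)\bigl(|X|-M_{k,l}\bigr)}\Bigr]$.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing set and a decreasing set share at most one point, whence $(i)$. In $(ii)$, the first $k$ rows and the first $l$ columns cover $\lambda$ and have $kl$ boxes in common. By $(i)$ and $(ii)$, if $wk+(1-w)l<z_w$ then $(k+1,l+1)$ is a box of $\lambda$. The corresponding unit squares $[k,k+1)\times[l,l+1)$ cover a triangle of area $z_w^2/(2w(1-w))$, which proves $(iii)$. In $(iv)$, one inequality comes from applying $(iii)$ to the uncovered points, and the other from taking a pair $(k,l)$ that realises $z_w$.
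\end{proof}

\begin{definition}\label{def:pinwheel}
Let $K\ge2$. A \emph{$K$-pinwheel} is a set of $4K$ points whose pattern is obtained from $2413$ by replacing each of the letters $2,3$ by an increasing block of length $K$, and each of the letters $4,1$ by a decreasing block of length $K$.
\end{definition}

A $K$-pinwheel is the disjoint union of an increasing set $I$ and a decreasing set $J$, both of size $2K$. An increasing subset that meets $J$ avoids one of the two blocks of $I$, thus has at most $K+1$ points. Hence $I$ is the only largest increasing subset. Moreover, an $i$-family has size at most $2K+i$. The same facts hold with the two directions exchanged.

\begin{example}
The $2$-pinwheel $34872156$ is the union of $3456$ and $8721$. Its shape is $(4,2,1,1)$, so that Lemma~\ref{lem:hook}$(ii)$ only gives covers by three or more subsequences.
\end{example}

\subsection{Poisson samples}\label{subsec:poisson}

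Let $\Pi$ be a Poisson process of intensity $1$ on $\R^2$ and let $S$ be a bounded region. We will use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item In a rectangle $Q$, the expected number of increasing $K$-subsets of $\Pi$ is $|Q|^K/K!^2$. Hence, as $|Q|\to+\infty$, we have $\E\Lambda_1(\Pi\cap Q)=O(\sqrt{|Q|})$ and $\Lambda_1(\Pi\cap Q)\le3\sqrt{|Q|}$ with high probability. The same holds for $\Lambda'_1$.
\item If a function of $\Pi\cap S$ changes by at most $1$ when a point is added, then its variance is at most $|S|$. This is the Poincar\'e inequality~\cite[Chapter 18]{last-penrose}.
\item Let $X=\Pi\cap S$, let $Q\subseteq S$ be a square and let $\mathcal E$ be a measurable set of configurations with no point in $Q$. For any permutation $\sigma$ of $g$ letters, independence gives:
\[
\Pb\bigl(X\setminus Q\in\mathcal E\text{ and }X\cap Q\text{ has pattern }\sigma\bigr)=\frac{|Q|^g}{g!^2}\,\Pb(X\in\mathcal E).
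\]
\end{enumerate}

\section{Covering with height functions}\label{sec:heights}

We first define the proportion of points that can be covered when both height functions are linear. We then integrate this proportion.

\subsection{Labellings}

\begin{definition}
Let $A$ be a finite set. A \emph{$\searrow$-labelling} of $A$ is a map $\alpha:A\to\R$ such that $\alpha(q)\ge\alpha(p)+1$ whenever $p\searrow q$. We define \emph{$\nearrow$-labellings} likewise. For a bounded region $S$, functions $u,v:S\to\R$ and $r>0$, we denote by $W(S;u,v;r)$ the largest value of $|A\cup B|$, where $A,B\subseteq\Pi\cap S$ admit respectively a $\searrow$-labelling $\alpha$ with $|\alpha-u|\le r$ and a $\nearrow$-labelling $\beta$ with $|\beta-v|\le r$.
\end{definition}

The level sets of $\lfloor\alpha\rfloor$ are increasing and those of $\lfloor\beta\rfloor$ are decreasing. Since labellings can be restricted, the number $W$ is subadditive in $S$ and satisfies the assumption of (P2).

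A \emph{slope} is a pair $(\xi,\eta)$ of vectors such that $\xi_1,-\xi_2,\eta_1,\eta_2$ are positive. We identify vectors with linear forms.

\begin{definition}
For a slope $(\xi,\eta)$ we set:
\[
\varphi_r(\xi,\eta):=\inf_{Q}\frac{\E W(Q;\xi,\eta;r)}{|Q|},\qquad\varphi(\xi,\eta):=\lim_{r\to+\infty}\varphi_r(\xi,\eta)\in[0,1],
\]
where $Q$ runs over all rectangles. The limit is non-decreasing.
\end{definition}

The ratio does not change if we translate $Q$ or add constants to the linear forms. Translates of a given rectangle tile any large rectangle up to a negligible margin. By subadditivity, the ratio thus tends to $\varphi_r$ when both sides of $Q$ tend to infinity. The constraints defining $W$ are closed, so that $\varphi_r$ is upper semicontinuous and $\varphi$ is Borel. Finally, using the maps $(x,y)\mapsto(\mu x,y/\mu)$ for $\mu>0$ and $(x,y)\mapsto(y,x)$ (and changing $\alpha$ into $-\alpha$ in the second case), we get:
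\begin{equation}\label{eq:symmetries}
\varphi(\xi,\eta)=\varphi\bigl((\mu\xi_1,\xi_2/\mu),(\mu\eta_1,\eta_2/\mu)\bigr)=\varphi\bigl((-\xi_2,-\xi_1),(\eta_2,\eta_1)\bigr).
\end{equation}

\begin{lemma}\label{lem:gluing}
If $\xi_1,-\xi_2,\eta_1,\eta_2\ge c>0$ and $Q$ is a square of side $L$, then:
\[
\frac{\E W(Q;\xi,\eta;r)}{L^2}\le\varphi(\xi,\eta)+\frac{4r+2}{cL}.
\]
\end{lemma}

\begin{proof}
Place copies of $Q$ periodically, separated by corridors of width $g:=(2r+1)/c$, and choose optimal sets and labellings in each copy. If $p\searrow q$ lie in different copies then $\xi(q)-\xi(p)\ge cg$, thus $\alpha(q)-\alpha(p)\ge1$. The same holds for $\beta$, so that the labellings fit together. Hence $\varphi_r\ge\E W(Q;\xi,\eta;r)/(L+g)^2$. We conclude since the left-hand side of the statement is at most $1$ and $L^2/(L+g)^2\ge1-2g/L$.
\end{proof}

\subsection{The variational formula}

Let $D\subseteq\R^2$ be bounded and open. For $N>0$ and $u:D\to\R$, we write $u_N(p):=Nu(p/N)$ and $\osc u:=\sup u-\inf u$.

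\begin{definition}
A \emph{height pair} on $D$, with constant $c>0$, is a pair $(u,v)$ of bounded functions such that $u(q)-u(p)\ge c\|q-p\|_1$ whenever $p\searrow q$, and $v(q)-v(p)\ge c\|q-p\|_1$ whenever $p\nearrow q$. We set:
\[
\mathcal I_D(u,v):=\int_D\varphi(\nabla u,\nabla v).
\]
\end{definition}

This makes sense because a function that is monotone in each coordinate is differentiable almost everywhere~\cite{chabrillac-crouzeix}.

\begin{lemma}\label{lem:squares}
Let $(u,v)$ be a height pair and let $\tau>0$. There are finitely many disjoint closed squares $Q_i$, with centres $p_i$ and sides $h_i\le1$, such that:
\begin{itemize}
\item the square with centre $p_i$ and side $2h_i$ lies in $D$, and on it $u$ and $v$ are within $\tau h_i$ of their tangent affine maps $u^i$ and $v^i$ at $p_i$;
\item we have $|D\setminus\bigcup_iQ_i|\le\tau$ and $\bigl|\sum_i\varphi(\nabla u^i,\nabla v^i)|Q_i|-\mathcal I_D(u,v)\bigr|\le\tau$.
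\end{itemize}
\end{lemma}

\begin{proof}
Almost every point is a point of differentiability of $u$ and $v$ and a Lebesgue point of $\varphi(\nabla u,\nabla v)$. Apply Vitali's covering theorem to the small squares centred at these points.
\end{proof}

\begin{proposition}\label{prop:construction}
For any height pair $(u,v)$ on $D$ and any $\eps>0$ we have:
\[
\liminf_{N\to+\infty}N^{-2}\,\E W(ND;u_N,v_N;\eps N)\ge\mathcal I_D(u,v).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:squares} with $\tau<\min(\eps/2,c/6)$, and let $Q'_i$ be $Q_i$ with a margin of width $3\tau h_i/c$ removed. For each $i$, choose sets and labellings that realise $W(NQ'_i;u^i_N,v^i_N;\tau h_iN)$. These labellings are within $2\tau h_iN\le\eps N$ of $u_N$ and $v_N$. If $p\in NQ'_i$ and $q\in NQ'_j$ with $i\ne j$, then the segment $[p,q]$ crosses both margins. Thus, if $p\searrow q$ and $N$ is large:
\[
\alpha(q)-\alpha(p)\ge c\|q-p\|_1-2\tau N(h_i+h_j)\ge\tau N(h_i+h_j)\ge1.
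\]
The same holds for $\beta$, so that the labellings fit together. They cover on average at least $N^2\sum_i\varphi_{\tau h_iN}(\nabla u^i,\nabla v^i)|Q'_i|$ points. Let $N\to+\infty$ and then $\tau\to0$.
\end{proof}

\begin{theorem}\label{th:variational}
There is a continuous function $\Gamma_D$ on $\R_{\ge0}^2$, non-decreasing in each variable, such that:
\[
\E\sup_{a,b\ge0}\bigl|N^{-2}M_{aN,bN}(\Pi\cap ND)-\Gamma_D(a,b)\bigr|\xrightarrow{N\to+\infty}0.
\]
For $a,b>0$ it is given by:
\begin{equation}\label{eq:variational}
\Gamma_D(a,b)=\sup\bigl\{\mathcal I_D(u,v):(u,v)\text{ is a height pair with }\osc u<a\text{ and }\osc v<b\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $G(a,b)$ be this supremum and let $m_N(a,b):=N^{-2}\E M_{aN,bN}(\Pi\cap ND)$. If $|\alpha-u_N|\le\eps N$ then $\lfloor\alpha\rfloor$ takes at most $N(\osc u+2\eps)+2$ values, and similarly for $\beta$. Proposition~\ref{prop:construction} thus gives $\liminf m_N(a,b)\ge G(a,b)$. We claim that:
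\begin{equation}\label{eq:upper}
\limsup m_N(a,b)\le G(a',b'),\qquad\text{whenever }a<a'\text{ and }b<b'.
\end{equation}

Fix an open square containing $D$. Let $\mathcal K$ be the set of pairs $(u,v)$ of functions on this square such that $u$ is non-decreasing for $\searrow$ with values in $[0,a]$, and $v$ is non-decreasing for $\nearrow$ with values in $[0,b]$. By Helly's selection theorem, $\mathcal K$ is compact in $L^1$. Fix $c>0$ so small that, for all $(u,v)\in\mathcal K$, the height pair $(u+cx^-,v+cx^+)$ has oscillations less than $a'$ and $b'$.

Let $A\subseteq\Pi\cap ND$ be a union of $\lfloor aN\rfloor$ increasing sets. For $p\in\R^2$, let $\alpha_A(p)$ be the largest size of a decreasing subset of $\{q\in A:q\searrow p\text{ or }q=p\}$. This is a $\searrow$-labelling on $A$. Define $\beta_B$ in the same way for a union $B$ of $\lfloor bN\rfloor$ decreasing sets. The \emph{profile} $\frac1N\bigl(\alpha_A(N\cdot),\beta_B(N\cdot)\bigr)$ of $(A,B)$ belongs to $\mathcal K$.

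Let $\tau>0$ and $(u,v)\in\mathcal K$, and apply Lemma~\ref{lem:squares} to $(u+cx^-,v+cx^+)$. The value of a monotone function at $p$ lies between its means over two arbitrarily small squares with a corner at $p$. Hence $(u,v)$ has a neighbourhood $\mathcal U$ in $\mathcal K$ such that, for all $(u',v')\in\mathcal U$ and all $i$, the functions $u'+cx^-$ and $v'+cx^+$ are within $2\tau h_i$ of $u^i$ and $v^i$ everywhere on $Q_i$. If the profile of $(A,B)$ lies in $\mathcal U$, then the labellings $\alpha_A+cx^-$ and $\beta_B+cx^+$ show that:
\[
|A\cup B|\le\sum_iW\bigl(NQ_i;u^i_N,v^i_N;2\tau h_iN\bigr)+\Bigl|\Pi\cap N\Bigl(D\setminus\bigcup_iQ_i\Bigr)\Bigr|.
\]
By Lemma~\ref{lem:gluing} and (P2), with high probability the right-hand side is at most $N^2\bigl(G(a',b')+3\tau+8\tau|D|/c\bigr)$. Finitely many neighbourhoods $\mathcal U$ cover $\mathcal K$, so that with high probability this bounds $M_{aN,bN}$. The variables $N^{-2}|\Pi\cap ND|$ are uniformly integrable and $\tau$ is arbitrary, whence~\eqref{eq:upper}.

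One more monotone set covers at most $\max(\Lambda_1,\Lambda'_1)$ more points. By (P1) we deduce that $m_N(a+\delta,b+\delta)\le m_N(a,b)+C(\delta+1/N)$, where $C$ depends only on $D$. With the two bounds above, this shows that $m_N\to G$ on $\R_{>0}^2$, and then that $m_N$ converges on $\R_{\ge0}^2$ to a Lipschitz function $\Gamma_D$. By (P2) we get convergence in $L^1$ at each point. It is uniform because all the functions are monotone, and because $\Gamma_D=|D|$ as soon as $a$ or $b$ is large, by (P1).
\end{proof}

\begin{corollary}\label{cor:lln}
For $w\in(0,1)$, the ratio $z_w(\Pi\cap ND)/N$ converges in probability to:
\begin{align}
\zeta_w(D)&:=\min_{a,b\ge0}\Bigl[wa+(1-w)b+\sqrt{2w(1-w)\bigl(|D|-\Gamma_D(a,b)\bigr)}\Bigr]\label{eq:leftover}\\
&\phantom{:}=\min\bigl\{wa+(1-w)b:\Gamma_D(a,b)=|D|\bigr\}.\label{eq:threshold}
\end{align}
Moreover, Theorem~\ref{th:A} holds with $\Gamma:=\Gamma_{(0,1)^2}$.
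\end{corollary}

\begin{proof}
The convergence follows from Lemma~\ref{lem:hook}$(iv)$ and Theorem~\ref{th:variational}. Clearly~\eqref{eq:leftover} is at most~\eqref{eq:threshold}. Conversely, work along a subsequence on which all the convergences are almost sure, and let $(k,l)$ realise $z_w$. Any limit point $(a,b)$ of $(k,l)/N$ satisfies $\Gamma_D(a,b)=|D|$ and $wa+(1-w)b=\zeta_w(D)$.

Now take $D=(0,1)^2$ and $N=\sqrt n$. We can couple $\Pi\cap ND$ with $n$ independent uniform points, whose pattern is $\sigma_n$, so that the two sets differ on average by $O(\sqrt n)$ points. This changes all the $M_{k,l}$ by $O(\sqrt n)$, and we apply Lemma~\ref{lem:hook}$(iv)$ again. The two ratios of Theorem~\ref{th:A} are bounded, thus they also converge in $L^1$.
\end{proof}

\section{Covering the diamond}\label{sec:diamond}

Let $\dia:=\{|x^+|<1,\ |x^-|<1\}$, which has area $2$. In this section we compute $\Gamma_\dia(a,0)$. The answer, which we need as an ingredient, is the triangular shape predicted by Sj\"ostrand~\cite[\S3]{sjostrand}. It involves the concave non-decreasing function:
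\[
f(s):=1-(1-s)_+^2,\qquad s\ge0,
\]
where $t_+:=\max(t,0)$.

\subsection{A bound for words}

The bijection in the next proof is the combinatorial $R$-matrix (see Shimozono~\cite{shimozono}). The idea of carrying a stationary rectangular tableau along a random word comes from the theory of box-ball systems, see Kuniba--Lyu--Okado~\cite{klo}. For row and column insertion we refer to~\cite{fulton}.

\begin{lemma}\label{lem:carrier}
Let $k,j\ge1$ and let $b_1,\dots,b_n$ be independent and uniform in $(0,1)$. There is a random variable $H$, of mean $nk/(k+j)$, such that any $k$ disjoint subsequences of $b_1\cdots b_n$ with $d$ descents in total contain at most $H+j(d+k)$ letters.
\end{lemma}

\begin{proof}
Let $\mot$ be a word with distinct letters in $(0,1)$ and let $y\in\R_{\ge0}^k$. Denote by $\Psi_\mot(y)$ the largest total length of $k$ disjoint increasing subsequences of $\mot$, where the $i$-th one only has letters at most $y_i$. We first show that:
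\begin{equation}\label{eq:rows}
\Psi_\mot\text{ depends only on the first $k$ rows of the insertion tableau of }\mot.
\end{equation}
After reordering and slightly increasing the $y_i$, we may assume that $y_1>\dots>y_k$. Append to $\mot$ a block of $R$ letters $y_1$, then a block of $R$ letters $y_2$, and so on, where $R$ exceeds the length of $\mot$. A weakly increasing subsequence meets at most one block, and a largest union of $k$ of them meets all the blocks. This union thus has $kR+\Psi_\mot(y)$ letters. Now~\eqref{eq:rows} follows from Theorem~\ref{th:greene}, since under row insertion the first $k$ rows evolve independently of the others.

We identify a tableau with its row word. Let $T$ be a rectangular tableau with $k$ rows and $j$ columns, and let $b$ be a new letter. Row-inserting $b$ in $T$ creates either the box $(1,j+1)$, in which case we set $\chi:=1$, or the box $(k+1,1)$, in which case we set $\chi:=0$. Reverse column insertion from the new box gives a letter $b'$ and a tableau $T'$ of the same shape as $T$, such that $Tb$ and $b'T'$ have the same insertion tableau. If $\chi=0$ then $T'$ consists of the first $k$ rows of this tableau. By~\eqref{eq:rows}, in both cases we have:
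\begin{equation}\label{eq:step}
\Psi_{Tb}\le\Psi_{T'}+\chi.
\end{equation}

Let $T$ be a uniform standard tableau whose entries are replaced by the order statistics of $kj$ independent uniform letters, and let $b$ be uniform and independent of $T$. Given the set of the $kj+1$ letters, the pair $(T,b)$ is uniform and the map $(T,b)\mapsto(T',b')$ is a bijection. Hence $T'$ has the same law as $T$. Moreover, $\Pb(\chi=1)$ is the hook product of $(j^k)$ divided by that of $(j+1,j^{k-1})$, namely $k/(k+j)$.

Start from such a tableau $T_0$, independent of the word, and process $b_1,\dots,b_n$ in turn. We obtain tableaux $T_t$ and numbers $\chi_t$, and $H:=\sum_t\chi_t$ has the required mean. Given $k$ disjoint subsequences, let $y^t_i$ be the last letter of the $i$-th one up to time $t$ (or $0$ if there is none), and set $\psi_t:=\Psi_{T_t}(y^t)$. By~\eqref{eq:step}, the number $\psi_t-\psi_{t-1}+\chi_t$ is at least:
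\begin{itemize}
\item $0$ if $b_t$ is not used;
\item $1$ if $b_t$ is used by the $i$-th subsequence and $b_t>y_i^{t-1}$, since we can append $b_t$ to the $i$-th increasing subsequence of $T_{t-1}$;
\item $1-j$ otherwise, since we can replace that subsequence, of length at most $j$, by $b_t$.
\end{itemize}
The last case occurs $d$ times. We sum over $t$ and use $0\le\psi_t\le kj$.
\end{proof}

\subsection{The triangle}

For a vector $\xi$ we write $\langle\xi\rangle:=\sqrt{|\xi_1\xi_2|}$.

\begin{proposition}\label{prop:phi_upper}
For any slope we have $\varphi(\xi,\eta)\le f(\langle\xi\rangle)+f(\langle\eta\rangle)$.
\end{proposition}

\begin{proof}
Let $Q=[0,L']\times[0,L]$ and let $A\subseteq\Pi\cap Q$ have a $\searrow$-labelling $\alpha$ with $|\alpha-\xi|\le r$. Set $k:=\lceil|\xi_2|L+2r+3\rceil$. At most $\xi_1L'+k$ of the increasing sets $A_i:=\{\lfloor\alpha\rfloor=i\}$ are non-empty, and $A_i$ lies entirely to the left of $A_{i+k}$. Grouping the indices modulo $k$, we write $A$ as $k$ disjoint subsequences with at most $\xi_1L'+k$ descents. By Lemma~\ref{lem:carrier}, for any $j\ge1$:
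\[
\limsup_{L'\to+\infty}\frac{\E\max|A|}{LL'}\le\frac k{k+j}+\frac{j\xi_1}{L}.
\]
If $s:=\langle\xi\rangle<1$, take $j=\lceil k(1-s)/s\rceil$. As $L\to+\infty$ the bound tends to $s+s(1-s)=f(s)$. If $s\ge1$ then the bound $f(s)=1$ is trivial. We bound $|B|$ in the same way, after a reflection in a horizontal line.
\end{proof}

\begin{corollary}\label{cor:triangle}
\begin{enumerate}
\item Let $D$ be a tilted rectangle, given by an interval for $x^+$ and an interval of length $\ell$ for $x^-$. Then $\Gamma_D(a,0)\le|D|f(a/\ell)$.
\item We have $\Gamma_\dia(2s,0)=\Gamma_\dia(0,2s)=2f(s)$ for all $s\ge0$.
\item We have $\frac12\Gamma_\dia(2s,2t)\ge1-(1-s-t)_+^2$ for all $s,t\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a height pair we have $\langle\nabla u\rangle\le\frac12(\partial_xu-\partial_yu)=\partial u/\partial x^-$, whose mean over $D$ is at most $\osc u/\ell$. Similarly the mean of $\langle\nabla v\rangle$ is $O(\osc v)$. We obtain $(i)$ from~\eqref{eq:variational}, Proposition~\ref{prop:phi_upper} and Jensen's inequality, letting $b\to0$.

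The upper bounds in $(ii)$ follow from $(i)$ and from the symmetry of $\dia$. By Lemma~\ref{lem:hook}$(ii)$ we have $\Lambda_k\ge\min_l(|X|+kl-\Lambda'_l)$, so that:
\[
\Gamma_\dia(2s,0)\ge\min_{t\ge0}\bigl(2+4st-2f(t)\bigr)=2f(s).
\]
For $s+t\le1$, point $(iii)$ follows from $(ii)$ and Lemma~\ref{lem:hook}$(i)$. For $s+t>1$ it follows by monotonicity.
\end{proof}

\section{Missed crossings}\label{sec:crossings}

We show here that the inequality of Corollary~\ref{cor:triangle}$(iii)$ is strict when $s=t$ is small. In the whole section we set $X:=\Pi\cap N\dia$ and $k:=\lfloor2sN\rfloor$, where $0<s\le10^{-4}$. The number $N$ is always taken large after all the other parameters have been fixed. A \emph{site} is a point $o\in N\dia$, and $Q_o:=o+[-\eps,\eps]^2$. In probability statements, $o$ is uniform and independent of $X$. An increasing set $C$ \emph{accepts} a point $p$ if $C\cup\{p\}$ is increasing.

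The method is a local modification of the sample, in the spirit of van den Berg--Kesten~\cite{vdbk}.

\subsection{Clear sites}

The first step is to show that nearly optimal families do not distinguish between the points of a typical small square.

\begin{definition}
A site $o$ is \emph{$(K,\eps)$-clear} if $Q_o\subseteq N\dia$, if $X\cap Q_o=\emptyset$, and if in every $k$-family of size at least $\Lambda_k(X)-K$, each member that accepts one point of $Q_o$ accepts all of them.
\end{definition}

\begin{lemma}\label{lem:clear}
For every $K$ there is $\eps>0$, independent of $s$, such that $o$ is $(K,\eps)$-clear with probability at least $0.99$.
\end{lemma}

\begin{proof}
Let $l:=\lambda_{k+1}$ and let $B$ be a largest union of $l$ decreasing subsets of $X$. By Lemma~\ref{lem:hook}$(ii)$ we have $|X\setminus B|=\Lambda_k-kl$. For $p\in\R^2$, let $\beta(p)\in\{0,\dots,l\}$ be the largest size of an increasing subset of $\{q\in B:q\nearrow p\text{ or }q=p\}$. A $k$-family of size at least $\Lambda_k-K$ has at least $kl-K$ points in $B$. If $C$ is one of its members, then $\beta$ maps $C\cap B$ injectively into $\{1,\dots,l\}$. Hence $\beta(C)$ omits at most $K$ elements of $\{1,\dots,l\}$.

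Let $S_o$ be the union of the horizontal and vertical strips of width $2\eps$ that contain $Q_o$. Assume that $Q_o\subseteq N\dia$ and that:
\begin{equation}\label{eq:cross}
\beta\text{ is constant on }Q_o,\qquad|\beta(p)-\beta(o)|>K+1\text{ for all }p\in X\cap S_o.
\end{equation}
Then $X\cap Q_o=\emptyset$. Suppose that a member $C$ as above accepts $g\in Q_o$, and let $p$ be the point of $C$ just before or just after $g$. The values strictly between $\beta(p)$ and $\beta(o)$ are omitted by $\beta(C)$, thus $p\notin S_o$. Hence $p$ has the same position relative to all the points of $Q_o$, and $C$ accepts them all. So $o$ is clear, and it remains to estimate the probability of~\eqref{eq:cross}.

Set $\Delta_h:=\beta(o+(h,h))-\beta(o-(h,h))$. Integrating along the lines of direction $(1,1)$ and using $l\le\Lambda_1$, we get $\E\Delta_h\le2h\,\E\Lambda_1/N\le C_0h$ for an absolute constant $C_0$. Now let $R>0$. Consider the rectangles $o+[0,R]\times[-2,-1]$ and $o+[-R,0]\times[1,2]$, together with their mirror images in the line of slope $1$ through $o$. Each of these four rectangles contains on average at most $(2s+o(1))R$ points of $X\setminus B$, by Corollary~\ref{cor:triangle}$(ii)$. By Markov's inequality and (P1), if $R$ is large then with probability at least $0.995$ we have $\Delta_2\le2000C_0$ and each of the four rectangles contains:
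\begin{itemize}
\item at least $3R/4$ points of $X$, of which at most $R/4$ are outside $B$;
\item no decreasing subset of $X$ of size more than $3\sqrt R$.
\end{itemize}
Each rectangle then contains an increasing subset of $B$ of size at least $\sqrt R/6$. Hence:
\[
\beta\bigl(o+(R,-1)\bigr)\ge\beta(o)-\Delta_2+\sqrt R/6,\qquad\beta\bigl(o+(-R,1)\bigr)\le\beta(o)+\Delta_2-\sqrt R/6,
\]
and similarly in the vertical direction. Fix $R$ with $\sqrt R/6>2000C_0+K+1$. For $\eps\le1$, monotonicity gives $|\beta(p)-\beta(o)|>K+1$ for all $p\in S_o$ with $\|p-o\|_\infty\ge R$. The rest of $S_o$ meets $X$ with probability at most $8\eps R$, and $\Pb(\Delta_\eps\ne0)\le C_0\eps$. It suffices to take $\eps$ small.
\end{proof}

\subsection{The cost of a detour}

\begin{definition}
For a site $o$ and $0\le i\le k$, let $h_i(o)$ be the largest size of a $k$-family in $X$ in which at least $i$ members accept $o$. We set $\cost(o):=h_0(o)-h_1(o)=\Lambda_k(X)-h_1(o)$.
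\end{definition}

\begin{lemma}\label{lem:concave}
The sequence $(h_i(o))_{0\le i\le k}$ is concave.
\end{lemma}

\begin{proof}
We use the flow description of $k$-families (see Frank~\cite{frank}). Take the acyclic network of the order $\nearrow$ on $X\cup\{o\}$, with a source below and a sink above everything. Each point of $X$ has capacity $1$ and profit $1$, and the vertex $o$ has profit $0$. Then $h_i(o)$ is the largest profit of an integral flow of value $k$ that sends exactly $i$ units through $o$. By the integrality theorem for flows, allowing real flows does not change this maximum. The value of the linear programme is concave in $i$.
\end{proof}

The next two lemmas say that the cost is typically at least $3$ and bounded.

\begin{lemma}\label{lem:cost_large}
If $s$ is small enough then $\Pb(\cost(o)\le2)\le0.02$.
\end{lemma}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem:clear} for $K=2$, and let $\mathcal E_o$ be the set of configurations for which $o$ is $(2,\eps)$-clear and $\cost(o)\le2$. Adding an increasing triple in $Q_o$ to such a configuration increases $\Lambda_k$, so that every optimal family of the new configuration meets $Q_o$. On the other hand, a given optimal family of $X$ meets $Q_o$ for a set of sites of area at most $4\eps^2\Lambda_k(X)$. By (P3) and Corollary~\ref{cor:triangle}$(ii)$:
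\[
\frac{(4\eps^2)^3}{36}\,\Pb(X\in\mathcal E_o)\le\frac{4\eps^2\,\E\Lambda_k(X)}{2N^2}\le4\eps^2\bigl(2s+o(1)\bigr).
\]
Since $\eps$ does not depend on $s$, we get $\Pb(X\in\mathcal E_o)\le0.01$ for small $s$.
\end{proof}

\begin{lemma}\label{lem:cost_small}
For each $s$ there is $K\ge2$ such that $\Pb(\cost(o)\ge K)\le0.01$.
\end{lemma}

\begin{proof}
Fix an optimal $k$-family and let $A$ be its union. We first show that $A$ comes close to most sites, using narrow cells as in~\cite{sjostrand}. Let $P,R$ be large. Cut the plane into bands on which $x^+$ ranges over an interval of length $R$. In each band, place cells on which $x^-$ ranges over an interval of length $PR$, separated by gaps of length $R$. We keep the cells contained in $N\dia$, which miss a proportion at most $1/P+o(1)$ of its area.

Let $PRs_c$ be the number of members of the family that meet the cell $c$. An increasing set meets at most one cell in each band, so that the mean of $s_c$ over the cells is at most $s(1+1/P)+o(1)$. We have $|A\cap c|\le|c|\bigl(f(s_c)+e_c\bigr)$, where:
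\[
e_c:=\sup_{t\ge0}\Bigl(\frac{\Lambda_{PRt}(X\cap c)}{|c|}-f(t)\Bigr)_+.
\]
For fixed $P$, Theorem~\ref{th:variational} and Corollary~\ref{cor:triangle}$(i)$ give $\E e_c\to0$ as $R\to+\infty$. The function $f$ lies below its tangent at $s$, with a gap of $s^2$ at $0$:
\[
f(s_c)\le f(s)+2(1-s)(s_c-s)-s^2\mathbf 1_{s_c=0}.
\]
We sum over the cells and use $\E|A|=2N^2(f(s)+o(1))$. The expected proportion of cells that do not meet $A$ is thus at most $s^{-2}(3/P+\E e_c)+o(1)$. We can therefore fix $P$ and $R$ so that, with probability at least $0.995$, the site $o$ lies in a cell that meets $A$. In this case some $p\in A$ satisfies $\|p-o\|_\infty\le\rho:=(P+1)R$.

Let $m\ge1$. Call $p\in A$ \emph{crowded} if the member $C$ containing $p$ has $m$ other points in one of the four half-strips $p\pm[0,\rho]\times\R_{\ge0}$ and $p\pm\R_{\ge0}\times[0,\rho]$. If $p$ is not crowded and $\|p-o\|_\infty\le\rho$, then $C$ accepts $o$ once we delete its points in these half-strips, thus $\cost(o)<4m$.

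Suppose that $p$ is crowded because of $p+[0,\rho]\times\R_{\ge0}$. This half-strip contains the next $m$ points of $C$, and there are two cases.
\begin{itemize}
\item The last of them is higher than $p$ by at least $m^{3/2}$. Each member rises by at most $2N$ in total, so that there are at most $2Nk/\sqrt m$ such points $p$.
\item The rectangle $p+(0,\rho]\times(0,m^{3/2}]$ contains an increasing $m$-subset of $\Pi$. By the Mecke formula~\cite[Chapter 4]{last-penrose} and (P1), the expected number of such $p\in X$ is at most $2N^2(\rho m^{3/2})^m/m!^2$.
\end{itemize}
The other half-strips are treated likewise. Each crowded point is within distance $\rho$ of a set of sites of area at most $4\rho^2$. For large $m$, the site $o$ is thus within distance $\rho$ of a crowded point with probability at most $0.005$, and we take $K=4m$.
\end{proof}

\subsection{Inserting pinwheels}

\begin{theorem}\label{th:missed}
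If $s>0$ is small enough then $\Gamma_\dia(2s,2s)>2-2(1-2s)^2$.
\end{theorem}

\begin{proof}
Take $s$ as in Lemma~\ref{lem:cost_large}, then $K$ as in Lemma~\ref{lem:cost_small}, and then $\eps$ as in Lemma~\ref{lem:clear} for $4K$. Let $\mathcal E_o$ be the set of configurations such that $o$ is $(4K,\eps)$-clear with $3\le\cost(o)<K$, and such that the same holds for decreasing sets. By the symmetry of $\dia$ we have $\Pb(X\in\mathcal E_o)\ge0.9$.

Let $Y\in\mathcal E_o$ and let $I\sqcup J$ be a $K$-pinwheel in $Q_o$. We claim that every optimal $k$-family of $Y\cup I\cup J$ has a member whose intersection with $Q_o$ is $I$. Write $h_i=h_i(o)$, computed in $Y$. Since $o$ is clear, we can add $I$ to a family realising $h_1$, so that an optimal family has size at least $h_1+2K$. Suppose that exactly $i$ members of an optimal family meet the pinwheel. Deleting the pinwheel leaves a family of size at least $\Lambda_k(Y)-4K$. Since $o$ is clear, these $i$ members then accept $o$, and this size is at most $h_i$.
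\begin{itemize}
\item If $i=0$, the optimal family has size at most $h_0<h_1+2K$.
\item If $i\ge2$, by Lemma~\ref{lem:concave} it has size at most $h_1-3(i-1)+2K+i<h_1+2K$.
\end{itemize}
Hence $i=1$ and this member contains $2K$ points of the pinwheel, which proves the claim. In the same way, every optimal family of $k$ decreasing sets has a member whose intersection with $Q_o$ is $J$.

Now fix in $X$ an optimal family of $k$ increasing sets and an optimal family of $k$ decreasing sets, and join the consecutive points of each member by segments. An increasing curve and a decreasing curve meet at most once. Call a site $o$ \emph{special} if $X\cap Q_o$ is a $K$-pinwheel and $X\setminus Q_o\in\mathcal E_o$. At a special site, the claim gives an increasing member $C\supseteq I$ and a decreasing member $C'\supseteq J$. The segment of $C$ between the two blocks of $I$ and the segment of $C'$ between the two blocks of $J$ have endpoints with pattern $2413$. They thus cross at a point interior to both, which lies in $Q_o$. It follows that $C\cap C'=\emptyset$, and that the pair $(C,C')$ arises from a set of sites of area at most $4\eps^2$.

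By (P3), the site $o$ is special with probability at least $\gamma:=0.9\,(4\eps^2)^{4K}/(4K)!^2$. Hence the number of disjoint pairs $(C,C')$ has mean at least $\gamma N^2/(2\eps^2)$, and:
\[
\E M_{k,k}(X)\ge\E\Lambda_k(X)+\E\Lambda'_k(X)-k^2+\frac{\gamma N^2}{2\eps^2}.
\]
We conclude by Corollary~\ref{cor:triangle}$(ii)$, since $4f(s)-4s^2=2-2(1-2s)^2$.
\end{proof}

\begin{corollary}\label{cor:dent}
There exist $s_0,t_0\ge0$ with $s_0+t_0<1$ and $\Gamma_\dia(2s_0,2t_0)=2$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:missed} and~\eqref{eq:leftover} give $\zeta_{1/2}(\dia)<2s+(1-2s)=1$. Now use~\eqref{eq:threshold}.
\end{proof}

\section{Covering the square}\label{sec:square}

In~\S\ref{subsec:reflections} we turn our results on the diamond into lower bounds for $\varphi$. In~\S\ref{subsec:bounds} we apply them to explicit height pairs on the unit square.

\subsection{Reflecting the diamond}\label{subsec:reflections}

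\begin{proposition}\label{prop:reflection}
For all $s,t,\mu>0$ we have $\varphi\bigl((s\mu,-s/\mu),(t\mu,t/\mu)\bigr)\ge\frac12\Gamma_\dia(2s,2t)$. In particular, this value of $\varphi$ is at least $1-(1-s-t)_+^2$, and it is equal to $1$ if $s\ge s_0$ and $t\ge t_0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:symmetries} we may assume that $\mu=1$, so that the slope is $(sx^-,tx^+)$. Let $(u,v)$ be a height pair on $\dia$ with $\osc u<2s$ and $\osc v<2t$. Adding constants, we may assume that $\sup|u|<s$ and $\sup|v|<t$. If neither $x^+(p)$ nor $x^-(p)$ is an odd integer, there are unique $i,j\in\mathbb Z$ and $\bar p\in\dia$ such that:
\[
x^+(p)=2i+(-1)^ix^+(\bar p),\qquad x^-(p)=2j+(-1)^jx^-(\bar p).
\]
We set $\tilde u(p):=2sj+(-1)^ju(\bar p)$ and $\tilde v(p):=2ti+(-1)^iv(\bar p)$.

Let $p\nearrow q$, which means that $x^+(q-p)=\|q-p\|_1\ge|x^-(q-p)|$, and let $i\le i'$ be the first indices of $p$ and $q$. If $i=i'$ then $\bar p\nearrow\bar q$ for even $i$ and $\bar q\nearrow\bar p$ for odd $i$, with the same $\ell^1$-distance, because folding does not increase the differences of $x^-$. If $i<i'$ then $\tilde v(q)-\tilde v(p)\ge2(t-\sup|v|)(i'-i)$ and $\|q-p\|_1\le4(i'-i)$. The same argument applies to $\tilde u$. Hence $(\tilde u,\tilde v)$ is a height pair on the set $D_L$ of the points of $(0,L)^2$ where it is defined.

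By~\eqref{eq:symmetries}, the value of $\varphi(\nabla\tilde u,\nabla\tilde v)$ at $p$ is that of $\varphi(\nabla u,\nabla v)$ at $\bar p$. Thus $\mathcal I_{D_L}(\tilde u,\tilde v)=\frac12L^2\mathcal I_\dia(u,v)+O(L)$. Moreover, $\tilde u-sx^-$ and $\tilde v-tx^+$ are bounded by some $C$. Proposition~\ref{prop:construction} (with $\eps=1$) and Lemma~\ref{lem:gluing} give:
\[
\mathcal I_{D_L}(\tilde u,\tilde v)\le\liminf_{N\to+\infty}N^{-2}\,\E W\bigl((0,LN)^2;sx^-,tx^+;(C+1)N\bigr)\le L^2\varphi(sx^-,tx^+)+O(L).
\]
Let $L\to+\infty$ and use~\eqref{eq:variational}. The last assertions follow from Corollaries~\ref{cor:triangle} and~\ref{cor:dent}.
\end{proof}

\subsection{Bounds on the constants}\label{subsec:bounds}

We parametrise $(0,1)^2$ by two angles $\omega_1,\omega_2\in(-\frac\pi2,\frac\pi2)$, with $dx=\frac2\pi\cos^2\omega_1\,d\omega_1$ and $dy=\frac2\pi\cos^2\omega_2\,d\omega_2$. For $w\in(0,1)$ we set $\theta:=\pi(1-w)$ and:
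\[
F:=\cos(\omega_1-\omega_2)-\cos\theta,\qquad G:=\cos(\omega_1+\omega_2)+\cos\theta.
\]
We have $F+G=2\cos\omega_1\cos\omega_2>0$, so that:
\begin{equation}\label{eq:jacobian}
dx\,dy=\pi^{-2}(F+G)^2\,d\omega_1\,d\omega_2.
\end{equation}
The region $\mathcal R:=\{F>0,\ G>0\}$ is given by $|\omega_1-\omega_2|<\theta$ and $|\omega_1+\omega_2|<\pi-\theta$. Its area in the angular coordinates is $2\pi^2w(1-w)$. The height pairs below are perturbations of the limit surfaces of the square, which Sj\"ostrand~\cite{sjostrand} derived from the triangular shape.

\begin{theorem}\label{th:strict}
For every $w\in(0,1)$ we have $\zeta_w<\frac2\pi\sin(\pi w)$.
\end{theorem}

\begin{proof}
Let $\delta>0$ be small. Define $u:=U(\omega_1-\omega_2)$ and $v:=V(\omega_1+\omega_2)$, where on $(-\pi,\pi)$:
\[
\pi U'(\omega)=(\cos\omega-\cos\theta-\delta)_++\delta^2,\qquad\pi V'(\omega)=(\cos\omega+\cos\theta-\delta)_++\delta^2.
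\]
This is a height pair on $(0,1)^2$. As $\delta\to0$, its oscillations are:
\begin{align*}
a&=\tfrac2\pi(\sin\theta-\theta\cos\theta)-2(1-w)\delta+o(\delta),\\
b&=\tfrac2\pi\bigl(\sin\theta+(\pi-\theta)\cos\theta\bigr)-2w\delta+o(\delta),
\end{align*}
whence:
\begin{equation}\label{eq:saving}
wa+(1-w)b=\tfrac2\pi\sin(\pi w)-4w(1-w)\delta+o(\delta).
\end{equation}
Its gradients are $\nabla u=(s\mu,-s/\mu)$ and $\nabla v=(t\mu,t/\mu)$, where $\mu=\cos\omega_2/\cos\omega_1$ and:
\[
s=\frac{(F-\delta)_++\delta^2}{F+G},\qquad t=\frac{(G-\delta)_++\delta^2}{F+G}.
\]
We have $1-s-t\le2\delta/(F+G)$ everywhere, and $s+t\ge1$ if $F\le-\delta$ or $G\le-\delta$. By Proposition~\ref{prop:reflection} and~\eqref{eq:jacobian}, the measure $\bigl(1-\varphi(\nabla u,\nabla v)\bigr)dx\,dy$ is at most $4\pi^{-2}\delta^2\,d\omega_1\,d\omega_2$. It is carried by the set $\{F>-\delta,\ G>-\delta\}$, whose area tends to $|\mathcal R|$.

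On $\mathcal R$, the continuous function $F/(F+G)$ takes all the values in $(0,1)$. Since $s_0<1-t_0$, there is a closed disc in $\mathcal R$, of area $\gamma|\mathcal R|$ with $\gamma>0$, on which it stays in $(s_0,1-t_0)$. For small $\delta$ we have $s\ge s_0$ and $t\ge t_0$ on this disc, so that $\varphi(\nabla u,\nabla v)=1$ there. By~\eqref{eq:variational} and the continuity of $\Gamma$, we obtain:
\[
1-\Gamma(a,b)\le8w(1-w)\delta^2\bigl(1-\gamma+o(1)\bigr).
\]
Inserting this and~\eqref{eq:saving} in~\eqref{eq:leftover} gives:
\[
\zeta_w\le\tfrac2\pi\sin(\pi w)-4w(1-w)\bigl(1-\sqrt{1-\gamma}\bigr)\delta+o(\delta).
\]
Since $\gamma$ does not depend on $\delta$, it suffices to take $\delta$ small.
\end{proof}

The same coordinates give the lower bound of Corollary~\ref{cor:C}, whose other assertions are the case $w=\frac12$ of Theorems~\ref{th:A} and~\ref{th:B}.

\begin{proposition}\label{prop:lower}
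The constant $\zeta=2\zeta_{1/2}$ satisfies $\zeta\ge(2-\sqrt2)\frac4\pi$.
\end{proposition}

\begin{proof}
Take $w=\frac12$. For a height pair $(u,v)$ on $(0,1)^2$, set $s:=\langle\nabla u\rangle$ and $t:=\langle\nabla v\rangle$. We have:
\[
\frac{F+G}\pi\,s=\sqrt{|\partial_{\omega_1}u\,\partial_{\omega_2}u|}\le\frac{\partial_{\omega_1}u-\partial_{\omega_2}u}2,
\]
and the integral of the right-hand side over $\mathcal R$ is at most $\frac\pi2\osc u$. With the analogous bound for $v$, this gives:
\[
\int_{\mathcal R}(s+t)\frac{F+G}\pi\,d\omega_1\,d\omega_2\le\frac\pi2(\osc u+\osc v),\qquad\text{while}\qquad\int_{\mathcal R}\frac{F+G}\pi\,d\omega_1\,d\omega_2=2.
\]
Now let $a,b>0$ with $\Gamma(a,b)=1$. By~\eqref{eq:variational}, there is a sequence of height pairs with $\osc u+\osc v<a+b$ along which $\varphi(\nabla u,\nabla v)\to1$ almost everywhere. By Proposition~\ref{prop:phi_upper} and concavity we have $\varphi\le2f\bigl(\frac{s+t}2\bigr)$, thus $\liminf(s+t)\ge2-\sqrt2$ almost everywhere. Fatou's lemma yields $\frac\pi2(a+b)\ge2(2-\sqrt2)$, and we conclude by~\eqref{eq:threshold}.
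\end{proof}

\begin{remark}
The gap that the proof of Theorem~\ref{th:strict} produces depends on the density of large pinwheels. It is tiny, and we have not tried to make it explicit. We have no closed formula for $\varphi$ or for $\zeta$.
\end{remark}

\end{document}
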